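\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\kod}{\textnormal{kod}}
\newcommand{\tr}{\textnormal{tr}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddt}[1]{\frac{\partial #1}{\partial t}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\nb}{\overline{\nabla}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Scalar curvature on minimal models]{Scalar curvature of the K\"ahler-Ricci flow on singular minimal models, with bounds independent of the initial metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the bound $|R|\leq C/t$ for the K\"ahler-Ricci flow on every compact K\"ahler klt pair with semi-ample log canonical divisor. After a waiting time proportional to the degree of the initial class, the constant does not depend on the initial metric or on its class. On a smooth minimal model, $tR$ converges to minus the Kodaira dimension at a power rate, uniformly over all initial K\"ahler metrics of bounded degree. For a fixed K\"ahler class, the optimal waiting time is the reciprocal of its $\alpha$-invariant.
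\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected normal compact K\"ahler space of dimension $n\geq 2$, and let $B$ be an effective $\mathbb{Q}$-divisor such that $(X,B)$ is klt and $K_X+B$ is semi-ample. Put $X^\circ=X_{reg}\setminus \textnormal{Supp}\, B$. For each K\"ahler form $\omega_0$ on $X$, the unnormalized K\"ahler-Ricci flow of the pair exists for all time \cite{ST3, BG}. It has bounded local potentials, and on $X^\circ\times(0,\infty)$ it is a smooth solution of
\begin{equation}\label{krf}
\ddt{\omega}=-Ric(\omega).
\end{equation}
Its construction is recalled in Section 2.

When $X$ is smooth and $B=0$, Song and Tian \cite{ST2} proved that the scalar curvature satisfies $|R(t)|\leq C(1+t)^{-1}$, with $C$ depending on $X$ and $\omega_0$. We remove both the smoothness assumption, which minimal models of dimension at least three need not satisfy, and the dependence on $\omega_0$. Fix a K\"ahler form $\omega_X$ on $X$ and set
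$$\deg\omega_0=\int_X\omega_0\wedge\omega_X^{n-1}.$$

\begin{theorem}\label{main1}
Let $(X,B)$ be a compact K\"ahler klt pair with $K_X+B$ semi-ample. There is $C>0$, depending only on $(X,B,\omega_X)$, such that for every K\"ahler form $\omega_0$ on $X$,
\begin{equation}\label{bound1}
\sup_{X^\circ}|R(t)|\leq \frac{C}{t}\qquad\text{for all } t\geq C\deg\omega_0 .
\end{equation}
Moreover, for each $\omega_0$ and each $t_0>0$, the function $tR$ is bounded on $X^\circ\times[t_0,\infty)$.
\end{theorem}

The class $[\omega_0]$ may be arbitrarily close to the boundary of the K\"ahler cone, and no bound on the potential of $\omega_0$ is assumed. For projective pairs, the log abundance theorem announced in \cite{OAI} would allow one to replace ``semi-ample'' by ``nef''. We do not use it.

In the smooth case we obtain the exact asymptotic value of $tR$, with the same uniformity.

\begin{theorem}\label{main2}
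Let $X$ be a compact K\"ahler manifold with $K_X$ semi-ample, and let $\kappa=\kod(X)$. There are $C>0$ and $\gamma\in(0,1]$, depending only on $(X,\omega_X)$, such that for every K\"ahler metric $\omega_0$,
\begin{equation}\label{bound2}
\sup_X|tR(t)+\kappa|\leq C\left(\frac{\deg\omega_0}{t}\right)^{\gamma}\qquad\text{for all } t\geq C\deg\omega_0 .
\end{equation}
\end{theorem}

The earlier results concern one flow at a time. For $\kappa=n$, the scalar curvature bound is due to Z. Zhang \cite{Z}. For $0<\kappa<n$, Jian \cite{J} proved that $tR\to-\kappa$ away from the singular fibres. L. Zhang and Z. Zhang \cite{ZZ} recently proved convergence on all of $X$ for each fixed $\omega_0$, with a rate when $\kappa=n$. On singular varieties with a crepant resolution, scalar curvature estimates on finite time intervals appear in \cite{ST3}.

The normalized flow is $e^{-t}\omega(e^t-1)$. Rescaling (\ref{bound2}) shows that its scalar curvature is eventually bounded by a dimensional constant, and that the time one has to wait is controlled by the degree alone.

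\begin{corollary}\label{cor}
Let $X$ be as in Theorem \ref{main2}. There is $C=C(X,\omega_X)$ such that every solution of $\partial_t\omega=-Ric(\omega)-\omega$ satisfies
$$|R(t)+\kappa|\leq C(1+\deg\omega_0)^{\gamma}e^{-\gamma t}\quad\text{and}\quad |R(t)|\leq n+1$$
on $X$, for all $t\geq \log(1+\deg\omega_0)+C$.
\end{corollary}

A waiting time is necessary, and within one K\"ahler class it can be determined exactly. Let $\theta$ be a K\"ahler metric. Tian's invariant $\alpha([\theta])\in(0,\infty)$ is the supremum of those $c>0$ for which $\int_Xe^{-c\phi}\omega_X^n$ is uniformly bounded over all K\"ahler potentials $\phi$ of $\theta$ with $\sup\phi=0$ \cite{Ti}.

\begin{theorem}\label{main3}
Let $X$ be as in Theorem \ref{main2} and let $t_0>0$. Along the flows (\ref{krf}), the function $t|R|$ has a bound on $X\times[t_0,\infty)$ common to all K\"ahler metrics $\omega_0\in[\theta]$ if and only if $t_0>1/\alpha([\theta])$.
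\end{theorem}

Delayed smoothing of this kind is familiar on Riemann surfaces \cite{TY}, and for flows starting from currents with positive Lelong numbers \cite{GZ, DL}.

The proof in \cite{ST2} first bounds the volume form and then applies the Schwarz lemma and a gradient estimate. The first step uses a bounded initial potential, which is not uniformly available over the K\"ahler cone. We instead bound the volume form by combining the Schwarz lemma with the Sobolev inequality of \cite{GPSS, GT}. On a singular space, divisors of positive discrepancy contribute terms of the wrong sign to the Bochner formulas. These terms are small in $L^1$, as exploited for K\"ahler-Einstein currents in \cite{CCH}. We handle them with a Kato type inequality similar to the one in \cite{GSS}, and a cohomological identity then prevents $|Ric|^2$ from concentrating on the singular set. The use of peak sections and of ultracontractivity in Theorem \ref{main2} follows an idea of \cite{ZZ}.

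We leave two questions open.
\begin{enumerate}
\item Can one take $\gamma=1$ in (\ref{bound2})? The product of a flat and a hyperbolic curve, where $R=-(1+t)^{-1}$, shows that no larger exponent is possible.
\item Does Theorem \ref{main2} hold for klt pairs?
\end{enumerate}
We also do not settle the question, raised in \cite{ST2}, of a pointwise Ricci bound.

\section{Volume estimates and the Schwarz lemma}

Choose a sufficiently divisible $\ell$ and a basis $\{\sigma_i\}$ of $H^0(X,\ell(K_X+B))$. It defines a map $F$ to projective space, with connected fibres and normal image. Let $\omega_{FS}=\ddbar\log|Z|^2$ and
$$\chi=\frac1\ell F^*\omega_{FS},\qquad \Omega=\Big(\sum_i|\sigma_i|^2\Big)^{1/\ell},$$
scaled so that $\Omega$ is a probability measure. On $X^\circ$ we have $\ddbar\log\Omega=\chi$. With $V_t=\int_X(\omega_0+t\chi)^n$, the flow is $\omega=\omega_0+t\chi+\ddbar\varphi$, where $\varphi$ is bounded on finite time intervals and solves
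\begin{equation}\label{ma}
\ddt{\varphi}=u:=\log\frac{\omega^n}{V_t\,\Omega},\qquad \varphi|_{t=0}=0.
\end{equation}
We write $m_t=\omega^n/V_t=e^u\Omega$, $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$, $|\nabla f|^2=g^{i\bar j}f_if_{\bar j}$ and $\Box=\partial_t-\Delta$. Traces are taken with respect to $\omega$.

Let $\pi:X'\to X$ be a log resolution obtained by blowing up centres over $X\setminus X^\circ$, and fix a K\"ahler metric $\omega'$ on $X'$. Then $\pi^*\Omega=\prod_i|s_i|^{2a_i}\Omega'$, where $\Omega'$ is a smooth volume form, $s_i$ defines a divisor $E_i$, and $a_i>-1$. Since $B$ is effective, $a_i>0$ only if $E_i$ is exceptional. For $0<\epsilon\leq1$, replace $\omega_0$ and $\Omega$ in (\ref{ma}) by
$$\pi^*\omega_0+\epsilon\omega'\qquad\text{and}\qquad \Omega_\epsilon=c_\epsilon\prod_i(|s_i|^2+\epsilon)^{a_i}\Omega',\quad \int\Omega_\epsilon=1 .$$
We call the resulting smooth solutions on $X'$ the \emph{approximate flows}. As $\epsilon\to0$ they converge in $C^\infty_{loc}(X^\circ\times(0,\infty))$ to the solution of (\ref{ma}). This is the construction of the flow in \cite{ST3, BG}. The densities $\Omega_\epsilon/\omega'^n$ are bounded in $L^{p_0}$ for some $p_0>1$. We usually omit $\epsilon$ and $\pi^*$. If $X$ is smooth and $B=0$, we take the flow itself as the approximate flow.

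An approximate flow satisfies
$$\ddt\omega=-Ric(\omega)+\eta,\qquad \eta=-\sum_ia_i\theta_{i,\epsilon},\qquad \theta_{i,\epsilon}=\Theta_i+\ddbar\log(|s_i|^2+\epsilon),$$
where $\Theta_i$ is the curvature of the chosen metric on $\mathcal{O}(E_i)$. We have $\theta_{i,\epsilon}\geq-C\rho_\epsilon\omega'$ with $\rho_\epsilon=\sum_i\epsilon/(|s_i|^2+\epsilon)$. Hence $\eta\geq-\beta$ for the nonnegative form $\beta=\sum_{a_i>0}a_i\theta_{i,\epsilon}+C\rho_\epsilon\omega'$. Put $b=\tr\,\beta$; in the smooth case $b=0$. For fixed $\omega_0$ and compact $I\subset(0,\infty)$,
\begin{equation}\label{small}
\int_I\int b\,dm_t\,dt\longrightarrow0\qquad\text{as }\epsilon\to0 .
\end{equation}
Indeed, $\int\theta_{i,\epsilon}\wedge\omega^{n-1}=2\pi E_i\cdot[\omega]^{n-1}=O(\epsilon)$ for exceptional $E_i$. The measures $\omega'\wedge\omega^{n-1}$ converge pointwise on $X^\circ$, and no mass is lost because the limit flow has bounded potentials. So they converge in $L^1$, and $\int\rho_\epsilon\,\omega'\wedge\omega^{n-1}\to0$.

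For an approximate flow we set $\mathcal{R}=-\partial_t\omega$ and $R=\tr\,\mathcal{R}$. In the limit these become the Ricci and scalar curvatures on $X^\circ$. Differentiating (\ref{ma}) gives
\begin{equation}\label{evol}
\mathcal{R}=-\chi-\ddbar u,\quad \ddt u=-R-\frac{\dot V_t}{V_t},\quad \Box u=\tr\,\chi-\frac{\dot V_t}{V_t},\quad \Box R=|\mathcal{R}|^2 .
\end{equation}
The polynomial $V_t$ has nonnegative coefficients, and $|\mathcal{R}|^2\geq R^2/n$. Therefore
\begin{equation}\label{lower}
0\leq \frac{\dot V_t}{V_t}\leq\frac nt,\qquad R\geq-\frac nt,\qquad \ddt u\leq\frac nt .
\end{equation}

Write the initial metric of the approximate flow as $\theta+\ddbar\phi_0$ with $\sup\phi_0=0$, and put $\phi=\phi_0+\varphi$. We treat two settings together.
\begin{enumerate}
\item[(A)] $\deg\omega_0=1$ and $\theta$ is $\omega'$-harmonic. Constants depend only on $(X,B,\omega_X)$. A time $t$ is \emph{admissible} if $t\geq T$, where $T\geq1$ is such a constant and may increase from one statement to the next.
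\item[(B)] $\omega_0$ is fixed and $\phi_0=0$. A time $t$ is \emph{admissible} if $t\geq t_0$, where $t_0>0$ is arbitrary. Constants may also depend on $\omega_0$ and $t_0$.
\end{enumerate}
Constants never depend on $\epsilon$. In both settings $\theta\leq C\omega'$. In (A) this holds because $C\pi^*\omega_X-\omega'$ is pseudo-effective, so that $\int\pi^*\omega_0\wedge\omega'^{n-1}\leq C$ and $[\theta]$ lies in a bounded set.

\begin{lemma}\label{lp}
Along the approximate flows,
\begin{equation}\label{uup}
u\leq n+\frac{\phi-\phi_0}{t},\qquad \phi\leq C(1+t).
\end{equation}
For each $p\geq1$, we have $\int e^{pu}\Omega\leq C_p$ at admissible times, where $T$ depends on $p$. In setting (B), $u\leq C$ at admissible times.
\end{lemma}

\begin{proof}
By (\ref{lower}), $u(s)\geq u(t)-n\log(t/s)$ for $s<t$. Integrating in $s$ gives the first inequality. Jensen's inequality gives $\int u\,\Omega\leq0$, so $\int\phi\,\Omega\leq0$. Since $\phi$ is $C(1+t)\omega'$-plurisubharmonic, the second inequality follows. Thus $u\leq C-\phi_0/t$ at admissible times. Finally, $\int e^{-c\phi_0}\Omega\leq C$ for a uniform $c>0$, by \cite{Ti} and H\"older's inequality.
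\end{proof}

We use the following Sobolev inequality of Guo, Phong, Song and Sturm \cite{GPSS}, in the form proved by Guedj and T\^o \cite{GT}. Given $A>0$ and $p>1$, there are $q>1$ and $C>0$ with this property. Suppose that $\omega$ is a K\"ahler metric on $X'$ with $\int\omega\wedge\omega'^{n-1}\leq A$, and that $m=\omega^n/\int\omega^n$ satisfies $\|m/\omega'^n\|_{L^p(\omega'^n)}\leq A$. Then, for all smooth $f$,
\begin{equation}\label{sob}
\Big(\int|f|^{2q}dm\Big)^{1/q}\leq C\int(|\nabla f|_\omega^2+f^2)\,dm .
\end{equation}

Let $P_{t,s}$ be the solution operator of $\Box f=0$ from time $s$ to time $t$. On $X^\circ$ we take the minimal one, that is, the limit of the Dirichlet solution operators on an exhaustion. It preserves positivity and $P_{t,s}1\leq1$. By (\ref{lower}),
\begin{equation}\label{l1}
\|P_{t,s}f\|_{L^1(m_t)}\leq(t/s)^n\|f\|_{L^1(m_s)} .
\end{equation}

\begin{lemma}\label{ultra}
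There are $C,N\geq1$ such that, for admissible $t$ and $t/2\leq s<t$,
\begin{equation}\label{uc}
\|P_{t,s}f\|_{L^\infty}\leq C\Big(\frac{t}{t-s}\Big)^N\|f\|_{L^1(m_s)},\qquad u(t)\geq-C .
\end{equation}
This holds for the approximate flows and for the flow on $X^\circ$.
\end{lemma}

\begin{proof}
By Lemma \ref{lp} and H\"older's inequality, (\ref{sob}) applies uniformly to the approximate metrics $\omega(t)/t$. It passes to the limit for functions with compact support in $X^\circ$. For a nonnegative solution $f$ of $\Box f=0$, with zero boundary values if there is a boundary, and for $p\geq2$, (\ref{lower}) gives
$$\frac{d}{dt}\int f^p\,dm_t+2\int|\nabla f^{p/2}|^2dm_t\leq\frac nt\int f^p\,dm_t .$$
Moser iteration and (\ref{l1}) give the first estimate. On an approximate flow, $\Box e^{-u}\leq\frac nte^{-u}$ and $\int e^{-u}dm_t=1$. So $e^{-u}\leq C$, and this passes to the limit.
\end{proof}

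For any holomorphic map $F$ to a projective space, put $\Lambda=\tr\,F^*\omega_{FS}$. The Chern-Lu calculation, as in \cite{ST1, ST2}, gives
\begin{equation}\label{cl}
\Box\Lambda\leq-|\nabla\partial F|^2+2\Lambda^2+b\Lambda,\qquad |\nabla\Lambda|^2\leq\Lambda|\nabla\partial F|^2 .
\end{equation}
For the flow on $X^\circ$ the same formulas hold with $b=0$.

\begin{lemma}\label{schwarz}
Along an approximate flow, suppose that $\Box U=\Lambda$ and $U\geq-A$ on $[t-\tau,t]$. Let $Q\geq0$ solve $\Box Q=b$ with $Q(t-\tau)=0$. Then $\tau\Lambda\leq e^{3(U+A)+Q}$ at time $t$.
\end{lemma}

\begin{proof}
Let $r=s-(t-\tau)$, where $s$ is the time variable. Where $\Lambda>0$, the function $H=\log(r\Lambda)-3U-Q$ satisfies $\Box H\leq r^{-1}-\Lambda$. At its maximum $r\Lambda\leq1$, so $H\leq3A$.
\end{proof}

By setting (B), the function $u$ of the limit flow is bounded on $X^\circ\times I$ for each compact $I\subset(0,\infty)$. This gives a maximum principle for bounded functions.

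\begin{lemma}\label{mp}
Let $f$ be smooth and bounded on $X^\circ\times[s,t]$, where $s>0$. If $\Box f\leq e-g$ with $e,g\geq0$ continuous, then
$$f(t)+\int_s^tP_{t,r}g(r)\,dr\leq P_{t,s}f(s)+\int_s^tP_{t,r}e(r)\,dr .$$
Also, there are compactly supported Lipschitz functions $0\leq\zeta_j\uparrow1$ on $X^\circ$ with $\int|\nabla\zeta_j|^2\omega(t)^n\to0$ for each $t>0$.
\end{lemma}

\begin{proof}
The class $\pi^*[\omega_0]-\sum\delta_i[E_i]$ is K\"ahler for suitable $\delta_i>0$, where the sum runs over all components of $X'\setminus X^\circ$. So there is a smooth function $\rho$ on $X^\circ$, tending to $-\infty$ at the boundary, with $\omega_0+\ddbar\rho\geq0$. Then $\Box(\varphi-\rho)\geq u-n\geq-C$. Adding a function of time gives $\Phi\geq0$ with $\Box\Phi\geq0$ and $\Phi\to+\infty$ at the boundary. For $\delta>0$, the function $f-\delta\Phi$ is negative outside a compact set. Apply Duhamel's formula and the maximum principle on an exhaustion, and let $\delta\to0$.

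Let $\xi$ vanish on $(-\infty,-2j]$ and satisfy $\xi''=j^{-1}\mathbf{1}_{(-2j,-j)}$. Then $\xi(\rho)$ has compact support, and $\int\Delta\xi(\rho)\,\omega^n=0$ gives
$$\frac1j\int_{\{-2j<\rho<-j\}}|\nabla\rho|^2\omega^n\leq\int\tr\,\omega_0\;\omega^n<\infty .$$
Take $\zeta_j=\xi'(\rho)$.
\end{proof}

\begin{proposition}\label{vol}
On $X^\circ$, we have $|u|+t\,\tr\,\chi\leq C$ at admissible times.
\end{proposition}

\begin{proof}
Apply Lemma \ref{schwarz} with $\tau=t/2$ and
\begin{equation}\label{defU}
U(s)=\ell u(s)+\ell\log(V_s/V_t),\qquad \Lambda=\ell\,\tr\,\chi .
\end{equation}
Here $U\geq-C$ by Lemma \ref{ultra}. By (\ref{small}) and (\ref{l1}), $Q(t)\to0$ in $L^1$ as $\epsilon\to0$. Hence the limit flow satisfies
\begin{equation}\label{sch}
\tr\,\chi\leq Ct^{-1}e^{3\ell u}
\end{equation}
almost everywhere, and so everywhere on $X^\circ$.

It remains to bound $u$ from above. Jensen's inequality and (\ref{uc}) give
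$$P_{t,s}f\leq C\Big(\frac t{t-s}\Big)^{1/2}\|f\|_{L^{2N}(m_s)}\qquad (f\geq0).$$
By Lemma \ref{lp} with $p=6\ell N+1$ and Fatou's lemma, $e^{3\ell u}$ is bounded in $L^{2N}(m_s)$. Since $\Box u\leq\tr\,\chi$, Lemma \ref{mp} and (\ref{sch}) yield
$$u(t)\leq P_{t,t/2}\,u_+(t/2)+\frac Ct\int_{t/2}^t\Big(\frac t{t-s}\Big)^{1/2}ds\leq C .\qedhere$$
\end{proof}

\section{Gradient estimates}

We need a form of the gradient estimate of \cite{ST2} whose constants do not depend on the pluricanonical system. Let $k\geq1$, let $F$ be a holomorphic map to a projective space, and let $U$ satisfy
\begin{equation}\label{system}
\Box U=\Lambda=\tr\,F^*\omega_{FS},\qquad k\,Ric(\omega)=-F^*\omega_{FS}-\ddbar U
\end{equation}
on $X^\circ$. An example is (\ref{defU}), with $k=\ell$. The Bochner formula and (\ref{system}) give
\begin{equation}\label{boch}
\Box|\nabla U|^2\leq-|\nabla\nabla U|^2-|\nabla\nb U|^2+2|\nabla\Lambda||\nabla U|,
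\end{equation}
\begin{equation}\label{ric}
k^2|Ric|^2\leq2|\nabla\nb U|^2+2\Lambda^2 .
\end{equation}

\begin{proposition}\label{grad}
Let $0<\tau<t$. Suppose that $|U|\leq A$ and $\tau\Lambda\leq A$ on $X^\circ\times[t-\tau,t]$, and that $|\nabla U|$ and $R$ are bounded there by some constant. Then there is $C=C(n,A)$ such that, at time $t$,
$$|\nabla U|^2\leq\frac C\tau,\qquad \int_{t-\tau/2}^tP_{t,s}|Ric|^2\,ds\leq\frac{C}{k^2\tau},\qquad R\leq\frac{C}{k\tau}.$$
\end{proposition}

\begin{proof}
Rescale so that the time variable $s$ runs over $[0,1]$. Put $Y=|\nabla U|^2+A\Lambda$. By (\ref{cl}) and (\ref{boch}),
\begin{equation}\label{Y}
\Box Y\leq-|\nabla\nb U|^2+|\nabla U|^2+C .
\end{equation}
Since $\Box U^2=2U\Lambda-2|\nabla U|^2$, we get $\Box(sY+U^2)\leq C$. Lemma \ref{mp} gives $Y\leq C$ on $[1/2,1]$. Applying the same lemma to (\ref{Y}) and using (\ref{ric}) proves the second estimate.

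In particular, at a given point there is $s\in[1/2,1]$ with $P_{1,s}|Ric|^2\leq Ck^{-2}$. At that point,
$$R(1)\leq P_{1,s}R(s)+\int_s^1P_{1,r}|Ric|^2dr\leq\big(nP_{1,s}|Ric|^2\big)^{1/2}+Ck^{-2}\leq Ck^{-1}.\qedhere$$
\end{proof}

\section{Estimates near the singular set}

The qualitative hypothesis in Proposition \ref{grad} is automatic if $X^\circ=X$. This section verifies it in general.

\begin{proposition}\label{qual}
For each $\omega_0$ and each compact interval $I\subset(0,\infty)$, the functions $|\nabla u|$ and $R$ are bounded on $X^\circ\times I$.
\end{proposition}

We work in setting (B) on $I=[t_0,t_1]$, and constants may depend on $I$. Since $I$ is arbitrary, it is enough to obtain the bounds away from $t_0$. We write $\iint$ for integration against $dm_t\,dt$ over $I$, and put $\hat R=R+n/t_0\geq0$. Recall that $|u|\leq C$ along the approximate flows.

\begin{lemma}\label{l2}
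Along the approximate flows,
$$\sup_{t\in I}\int\big(\hat R+\tr\,\chi+|\nabla u|^2\big)\,dm_t\leq C,\qquad \iint|\mathcal{R}|^2\leq C .$$
\end{lemma}

\begin{proof}
We have $\int\tr\,\chi\,dm_t=-\int R\,dm_t=\dot V_t/V_t$ and $\int|\nabla u|^2dm_t=\int u(R+\tr\,\chi)\,dm_t$. This proves the first bound. The measure $\Omega=e^{-u}m_t$ does not depend on $t$, so
\begin{align*}
\frac d{dt}\int\hat R\,\Omega&=\int|\mathcal{R}|^2\Omega+\int\hat R\,\big(|\nabla u|^2+R+\tr\,\chi\big)\,\Omega\\
&\geq\int|\mathcal{R}|^2\Omega-\frac n{t_0}\int\hat R\,\Omega .
\end{align*}
Integrate over $I$ and use $0\leq\int\hat R\,\Omega\leq C$.
\end{proof}

Put $U=\ell\log(\omega^n/\Omega)$ and $\Lambda=\ell\,\tr\,\chi$. In the limit these satisfy (\ref{system}) with $k=\ell$.

\begin{lemma}\label{slab}
Let $Y=(1+|\nabla U|^2+\Lambda)^{1/2}$ for the flow on $X^\circ$. Then, for all large $M$,
$$\iint_{\{M<Y<2M\}}|\nabla Y|^2\leq C,$$
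with $C$ independent of $M$.
\end{lemma}

\begin{proof}
We first work on an approximate flow. Give $F^*\mathcal{O}(1)$ the metric $e^{-U}h_{FS}$, whose curvature is $\Theta=-\ell\mathcal{R}$. For the coordinate sections $\sigma_i$, put
$$S=\sum|\sigma_i|^2=e^{-U},\qquad G=\sum|\nabla\sigma_i|^2=S\,(|\nabla U|^2+\Lambda).$$
Then $C^{-1}\leq S\leq C$, $|\nabla S|^2\leq SG$ and $\Box S=-G$.

Where $\sigma_i\neq0$, write $|\sigma_i|^2=e^{-w}$. Then $\Box w=0$ and $\ddbar w=\Theta$. Also $|\nabla\sigma_i|^2=e^{-w}|\nabla w|^2$ and $|\nabla\nabla\sigma_i|^2=e^{-w}|\nabla\nabla w-\nabla w\otimes\nabla w|^2$. The Bochner formula for $w$ gives
$$\Box|\nabla\sigma_i|^2=-|\nabla\nabla\sigma_i|^2-|\Theta|^2|\sigma_i|^2+(2\Theta-\eta)(\nabla\sigma_i,\overline{\nabla\sigma_i}),$$
and this holds everywhere by continuity. With $a_1^2=|\Theta|^2S$ and $a_2^2=\sum|\nabla\nabla\sigma_i|^2$, we obtain
$$\Box G\leq-a_1^2-a_2^2+(2|\Theta|+b)G,\qquad x:=G^{-1/2}|\nabla G|\leq a_1+a_2 .$$
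The second inequality implies $x^2-a_1^2-a_2^2\leq2a_1x$. Therefore $H=\log G+S$ satisfies, where $G>0$,
\begin{equation}\label{H}
\begin{split}
\Box H&\leq b+2|\Theta|-G+2a_1G^{-1/2}\big(|\nabla H|+|\nabla S|\big)\\
&\leq b-\tfrac12G+Ce^{-H}|\Theta|^2+Ce^{-H/2}|\Theta||\nabla H| .
\end{split}
\end{equation}

For a positive integer $j$, let $\mathcal{E}_j=\iint_{\{j<H<j+1\}}|\nabla H|^2$. Let $\xi$ vanish on $(-\infty,j]$ and satisfy $\xi''=\mathbf{1}_{(j,j+1)}$. Then $\xi(H)\leq Ce^{-j}G$, so Lemma \ref{l2} gives $\int\xi(H)\,dm_t\leq Ce^{-j}$ for $t\in I$. Integrate $\Box\xi(H)=\xi'\Box H-\xi''|\nabla H|^2$, using (\ref{lower}), (\ref{H}) and $\iint|\Theta|^2\leq C$. We get
\begin{equation}\label{Ej}
\mathcal{E}_j+\frac12\iint_{\{H>j+1\}}G\leq Ce^{-j}+\iint b+C\sum_{i\geq j}e^{-i/2}\mathcal{E}_i^{1/2}.
\end{equation}
The number $\overline{\mathcal{E}}_j=\sup_{i\geq j}\mathcal{E}_i$ is finite, because the approximate flow is smooth. By (\ref{Ej}),
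$$\overline{\mathcal{E}}_j\leq Ce^{-j}+\iint b+Ce^{-j/2}\,\overline{\mathcal{E}}_j^{1/2}.$$
So the left side of (\ref{Ej}) is at most $Ce^{-j}+C\iint b$. By (\ref{small}) and Fatou's lemma, it is at most $Ce^{-j}$ for the limit flow.

Finally, $Y^2=1+G/S$. On $\{M<Y<2M\}$ we therefore have $|H-2\log M|\leq C$ and $|\nabla Y|^2\leq CM^2(|\nabla H|^2+G)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{qual}]
Let $\Psi$ be smooth, concave and nondecreasing, with $\Psi(x)=x$ for $x\leq1$ and $\Psi$ constant for $x\geq2$. Put $\Psi_M(x)=M\Psi(x/M)$. On $X^\circ\times I$ the function $\Lambda$ is bounded, by Proposition \ref{vol}.

\smallskip
\emph{Step 1: the gradient.} Let $Y$ be as in Lemma \ref{slab}. By the Cauchy-Schwarz inequality,
$$2|\nabla Y|^2\leq|\nabla\nabla U|^2+|\nabla\nb U|^2+|\nabla\partial F|^2 .$$
So (\ref{cl}) and (\ref{boch}) give $\Box Y\leq|\nabla\Lambda|+\Lambda^2$. Using (\ref{cl}) again,
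$$\Box\big(\Psi_M(Y)+\Lambda\big)\leq C+e_M,\qquad e_M=-\Psi_M''(Y)|\nabla Y|^2\geq0 .$$
Lemma \ref{slab} gives $\iint e_M\leq C/M$. By Lemma \ref{mp},
$$\Psi_M(Y(t))\leq P_{t,t_0}Y(t_0)+C+\int_{t_0}^tP_{t,s}e_M\,ds .$$
As $M\to\infty$, the last term tends to zero in $L^1(m_t)$ by (\ref{l1}). Since $Y(t_0)\in L^1$ by Lemma \ref{l2}, (\ref{uc}) shows that $Y$ is bounded for $t$ away from $t_0$. Enlarging $I$ beforehand, we may assume from now on that $|\nabla U|$ is bounded on $X^\circ\times I$.

\smallskip
\emph{Step 2: two integral identities.} By Lemma \ref{l2} and Fatou's lemma, $R\in L^1$ at every time, and $Ric\in L^2$ in space-time. We have
$$R+\tr\,\chi=-\Delta u,\qquad Ric^2-\chi^2=\ddbar u\wedge(\chi-Ric).$$
Integrate the first identity against $\zeta_j\omega^n$ and the second against $\zeta_j\omega^{n-2}$. After one integration by parts, the right sides tend to zero, since $|\nabla u|$ is bounded and $\|\nabla\zeta_j\|_{L^2}\to0$. The integrals of $\chi^i\wedge\omega^{n-i}$ over $X^\circ$ have their cohomological values, because $\varphi$ is bounded. Hence
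\begin{equation}\label{coh}
\int_{X^\circ}R\,\omega^n=-\dot V_t,\qquad \int_{X^\circ}\big(R^2-|Ric|^2\big)\,\omega^n=\ddot V_t ,
\end{equation}
the first for all $t$ and the second for almost all $t$.

\smallskip
\emph{Step 3: the scalar curvature.} Now put $e_M=-\Psi_M''(\hat R)|\nabla R|^2\geq0$, so that $\Box\Psi_M(\hat R)=\Psi'_M(\hat R)|\mathcal{R}|^2+e_M$. On an approximate flow,
$$\int_I\!\int\big(e_M+\Psi_M'(\hat R)|\mathcal{R}|^2\big)\omega^ndt=\Big[\int\Psi_M(\hat R)\,\omega^n\Big]_{t_0}^{t_1}+\int_I\!\int\Psi_M(\hat R)R\,\omega^ndt .$$
The right side converges as $\epsilon\to0$, because $\Psi_M$ is bounded, $R$ is bounded in $L^2$, and the volume forms are uniformly integrable. By Fatou's lemma, the limit flow satisfies the same relation with $\leq$ in place of equality. Let $M\to\infty$ and use (\ref{coh}). With $c=n/t_0$,
$$\limsup_{M\to\infty}\int_I\!\int e_M\,\omega^ndt\leq\big[-\dot V_t+cV_t\big]_{t_0}^{t_1}+\int_I\big(\ddot V_t-c\dot V_t\big)dt=0 .$$
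For a large constant $A$, (\ref{cl}), (\ref{boch}) and (\ref{ric}) give
$$\Box\big(\Psi_M(\hat R)+2|\nabla U|^2+A\Lambda\big)\leq C+e_M .$$
As in Step 1, we conclude that $\hat R(t)\leq P_{t,t_0}\hat R(t_0)+C$. This is bounded for $t$ away from $t_0$.
\end{proof}

\section{Convergence of the volume form}

In this section $X$ is smooth, $B=0$, and we work in setting (A). The constants $C,N$ may increase, and $c,\gamma>0$ may decrease, from line to line. They depend only on $(X,\omega_X)$.

Propositions \ref{vol} and \ref{grad}, together with (\ref{lower}), bound $|u|$, $t\,\tr\,\chi$ and $t|R|$ for $t\geq T$. We restart the flow at time $T$ and call the new initial metric $\omega_0$. Its degree is bounded, and now
\begin{equation}\label{restart}
|u|\leq C,\qquad \tr\,\chi+|R|+|\partial_tu|\leq\frac C{1+t}\qquad\text{for all }t\geq0 .
\end{equation}
Estimate (\ref{uc}) holds for $t\geq1$.

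Let $X_{can}=F(X)$ and $d=n-\kappa$. We need two facts about the canonical model. Neither involves $\omega_0$, and both are trivial when $\kappa=0$.
\begin{enumerate}
\item There is a continuous $\chi$-plurisubharmonic function $\varphi_{can}$ on $X_{can}$ such that $\mu=e^{\varphi_{can}}\Omega$ is a probability measure on $X$, and $\omega_{can}=\chi+\ddbar\varphi_{can}$ satisfies $F_*\mu=\omega_{can}^\kappa/\int_{X_{can}}\chi^\kappa$. See \cite{ST1} and, for continuity, \cite[Theorem 3.1]{LTZ}.
\item There are $k_0$ and $C_0$ such that, for every positive multiple $k$ of $k_0$, some basis $\{\sigma_{k,i}\}$ of $H^0(X,kK_X)$ satisfies
\begin{equation}\label{bergman}
\Big|\log\frac{\Omega_k}{\mu}\Big|\leq\frac{C_0}k,\qquad \Omega_k=\Big(\sum_i|\sigma_{k,i}|^2\Big)^{1/k}.
\end{equation}
This is the two-sided bound for the Bergman density of $\omega_{can}$. See \cite[Theorem 3.2]{LTZ} and \cite[Proposition 7]{Sz}; both are restated in \cite[Section 2]{ZZ}.
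\end{enumerate}
Put
$$v=u-\varphi_{can},\qquad \psi=\int_0^tv\,ds=\varphi-t\varphi_{can},\qquad \hat\omega_t=\omega_0+t\omega_{can}.$$
Then $m_t=e^v\mu$ and $\omega=\hat\omega_t+\ddbar\psi$. Let $J=\chi^\kappa\wedge\omega_X^d/\omega_X^n$.

\begin{lemma}\label{lead}
We have $\int_X\chi^\kappa\wedge\omega_0^d\geq cV_0$. For $t\geq1$,
$$\Big|\frac{t\dot V_t}{V_t}-\kappa\Big|\leq\frac Ct,\qquad \int_X\Big|\frac{\hat\omega_t^n}{V_t}-\nu\Big|\leq\frac Ct,\qquad\text{where }\nu=\frac{\omega_{can}^\kappa\wedge\omega_0^d}{\int_X\chi^\kappa\wedge\omega_0^d}.$$
\end{lemma}

\begin{proof}
Since $\omega_0\leq(\tr_{\omega_X}\omega_0)\,\omega_X$, we have
$$\chi^\kappa\wedge\omega_0^d\geq J\,(\tr_{\omega_X}\omega_0)^{-\kappa}\,\omega_0^n .$$
The function $J$ is positive almost everywhere, and $\tr_{\omega_X}\omega_0$ is bounded in $L^1(\Omega)$. So the coefficient on the right is at least $c$ on a set of $\Omega$-measure $1/2$. By (\ref{restart}), $\omega_0^n\geq cV_0\Omega$, and the first claim follows.

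Also $\chi\leq C\omega_0$, so $\int\chi^j\wedge\omega_0^{n-j}\leq CV_0$ for all $j$. These integrals vanish for $j>\kappa$. Expanding $V_t$ and $\hat\omega_t^n$ in powers of $t$ gives the other claims.
\end{proof}

Let $Z\subset X_{can}$ be a proper subvariety outside which $X_{can}$ is smooth and $F$ is a submersion. Let $0\leq\delta\leq1$ be the sum of the squared norms of finitely many sections defining $Z$. By the Nullstellensatz, $J\geq c\,(\delta\circ F)^N$. Also $\int(\delta\circ F)^{-c}\mu<\infty$.

\begin{lemma}\label{fibre}
Let $y\notin Z$, and let $g$ be a smooth function on $X_y=F^{-1}(y)$ with $\ddbar g\geq-\omega_X|_{X_y}$. There is $a\in\mathbb{R}$ such that, for all $M>0$,
$$\int_{\{|g-a|\geq M\}}\omega_X^d\leq C\delta(y)^{-N}M^{-1}.$$
\end{lemma}

\begin{proof}
We may assume $d>0$. Let $r=c\,\delta(y)^N$. By the lower bound for $J$ and the implicit function theorem, each point of $X_y$ has a neighbourhood in $X_y$ which is a graph of bounded slope over a ball of radius $r$. The fibre is connected, and its volume does not depend on $y$. So it is covered by at most $Cr^{-2d}$ such charts, and any two of them are joined by a chain whose consecutive members overlap in volume at least $cr^{2d}$. Adding the Euclidean Poincar\'e inequalities along these chains shows that the Poincar\'e constant of $(X_y,\omega_X)$ is at most $C\delta(y)^{-N}$.

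Let $a$ be a median of $g$, and let $g_M$ be $g-a$ truncated at $\pm M$. With respect to $\omega_X|_{X_y}$,
$$\int|\nabla g_M|^2=-\int(g_M+M)\Delta g\leq CM .$$
Zero is a median of $g_M$, so $\int g_M^2\leq C\delta(y)^{-N}M$. Now apply Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{comp}
Let $\Gamma:\mathbb{R}\to[-1,1]$ be nondecreasing and $L$-Lipschitz, with $L\geq1$. For $t\geq1$,
$$\int_X\Gamma(\psi/t)\,(e^v-1)\,\mu\leq CLt^{-\gamma}.$$
\end{lemma}

\begin{proof}
The Bedford-Taylor comparison principle gives $\int_{\{\psi>a\}}\omega^n\leq\int_{\{\psi>a\}}\hat\omega_t^n$ for all $a$, and the total masses agree. By Lemma \ref{lead},
$$\int\Gamma(\psi/t)\,e^v\mu\leq\int\Gamma(\psi/t)\,\nu+C/t .$$
We have $F_*\nu=F_*\mu$, so it remains to compare the conditional probability measures $\nu_y$ and $\mu_y$ on the fibres. The measure $\mu_y$ is proportional to $(\Omega/\omega_X^n)J^{-1}\omega_X^d$, and $\nu_y$ is proportional to $\omega_0^d$. Since $\chi^\kappa\wedge\omega_0^d\leq CV_0\Omega$, Lemma \ref{lead} gives
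$$\mu_y+\nu_y\leq CJ^{-1}\omega_X^d\leq C\delta(y)^{-N}\omega_X^d .$$
Up to a constant, $\psi|_{X_y}$ is the difference of the two $C\omega_X$-plurisubharmonic functions $\phi|_{X_y}$ and $\phi_0|_{X_y}$. Apply Lemma \ref{fibre} to both, with $M=\sqrt t$. We get
$$\Big|\int_{X_y}\Gamma(\psi/t)\,(\nu_y-\mu_y)\Big|\leq CLt^{-1/2}+C\delta(y)^{-N}t^{-1/2}.$$
Use this where $\delta(y)^N\geq t^{-1/4}$. The remaining set has $F_*\mu$-measure at most $Ct^{-\gamma}$.
\end{proof}

\begin{lemma}\label{vl1}
For $t\geq1$, we have $\int_X|v|\,\mu\leq Ct^{-\gamma}$.
\end{lemma}

\begin{proof}
Since $\psi/t$ is bounded and $v\leq e^v-1$, Lemma \ref{comp} gives
$$\frac d{dt}\int\psi_+^2\,\mu=2\int\psi_+v\,\mu\leq Ct^{1-\gamma}.$$
Hence $\int\psi_+\,\mu\leq Ct^{1-\gamma/2}$.

Next we bound $a(t)=\min_X\psi(t)$ from below. Take $\gamma<1$ from Lemma \ref{comp} and $N$ from (\ref{uc}). For large $t$, put $h=t^{-\gamma'}$ with $\gamma'=\gamma/(2N+3)$. Let $x$ be a minimum point of $\psi(t)$. We have $|\partial_t\psi|\leq C$, and $\Box\psi\geq v-n\geq-C$ in the sense of distributions. So
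$$P_{t+\tau,t}\big(\psi(t)-a(t)\big)(x)\leq C\tau .$$
Take $\tau=ch^2t$. By Markov's inequality, the set $W=\{\psi(t)<a(t)+h^2t\}$ satisfies $P_{t+\tau,t}\mathbf{1}_W(x)\geq1/2$. Then (\ref{uc}) gives $\mu(W)\geq ch^{2N}$.

Apply Lemma \ref{comp} with $\Gamma=-1$ below $a(t)/t+h^2$, $\Gamma=0$ above $a(t)/t+2h^2$, and $\Gamma$ affine in between. It yields a point at which
$$\psi(t)\leq a(t)+2h^2t,\qquad 1-e^{v(t)}\leq Ch^{-2N-2}t^{-\gamma}=Ch .$$
At that point $v(t)\geq-Ch$. By (\ref{restart}), $v\geq-Ch$ there throughout $[t-ht,t]$. Therefore
$$a(t-ht)\leq a(t)+Ch^2t .$$
For a large $C'$, the function $a(t)+C't^{1-\gamma'}$ thus does not increase when $t$ is replaced by $t-ht$. Iterating down to bounded times gives $a(t)\geq-Ct^{1-\gamma'}$.

We now have $\int|\psi|\,\mu\leq Ct^{1-\gamma'}$. For any $0<h\leq1$, (\ref{restart}) gives
$$|v(t)|\leq\frac{|\psi(t+ht)-\psi(t)|}{ht}+Ch .$$
Integrate this with $h=t^{-\gamma'/2}$.
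\end{proof}

To pass to uniform convergence we use (\ref{bergman}). Put $\chi_k=\ddbar\log\Omega_k$ and $u_k=\log(m_t/\Omega_k)$. Then
\begin{equation}\label{uk}
|u_k-v|\leq\frac{C_0}k,\qquad \Box u_k=\tr\,\chi_k-\frac{\dot V_t}{V_t},\qquad R=-\Delta u_k-\tr\,\chi_k .
\end{equation}

\begin{lemma}\label{levelk}
Let $k$ be a positive multiple of $k_0$, and suppose that $|v|\leq A/k$ on $X\times[t/2,t]$. Then, at time $t$,
$$\tr\,\chi_k\leq\frac Ct,\qquad |\nabla u_k|^2\leq\frac C{kt},\qquad \int_{t-t/(8k)}^tP_{t,s}|Ric|^2ds\leq\frac C{kt},$$
where $C$ depends only on $n$, $A$ and $C_0$.
\end{lemma}

\begin{proof}
The function $U(s)=ku_k(s)+k\log(V_s/V_t)$ satisfies (\ref{system}) for the map defined by the $\sigma_{k,i}$, with $\Lambda=k\,\tr\,\chi_k$. By (\ref{lower}) and (\ref{uk}), $|U|\leq A+C_0+n$ on $[t-t/(2k),t]$. Lemma \ref{schwarz} gives $\Lambda\leq Ck/t$ on $[t-t/(4k),t]$. Apply Proposition \ref{grad} with $\tau=t/(4k)$.
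\end{proof}

\begin{proposition}\label{vsup}
For $t\geq1$, we have $\sup_X|v|\leq Ct^{-\gamma}$.
\end{proposition}

\begin{proof}
Let $A(t)=\sup_{X\times[t,\infty)}|v|\leq C$. We may assume $A(t)>0$. Choose a multiple $k$ of $k_0$ with $4C_0\leq kA(t)\leq C$. By Lemma \ref{levelk} and (\ref{uk}), $|\Box u_k|\leq C/s$ at all times $s\geq2t$. For $s\geq4t$ and $0<h\leq1/2$, Duhamel's formula, (\ref{uc}) and Lemma \ref{vl1} give
$$|v(s)|\leq\frac{2C_0}k+|P_{s,s-hs}\,v(s-hs)|+Ch\leq\frac12A(t)+Ch^{-N}t^{-\gamma}+Ch .$$
With $h=\frac12t^{-\gamma/(N+1)}$, we obtain $A(4t)\leq\frac12A(t)+Ct^{-\gamma/(N+1)}$. Iteration proves the proposition.
\end{proof}

\section{Proof of the main theorems}

For $D>0$, the metrics $D^{-1}\omega(Dt)$ form the flow starting from $D^{-1}\omega_0$, and the quantity $tR$ is invariant under this rescaling. So it suffices to prove (\ref{bound1}) and (\ref{bound2}) when $\deg\omega_0=1$.

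\begin{proof}[Proof of Theorem \ref{main1}]
The lower bound for $R$ is (\ref{lower}). For the upper bound, apply Proposition \ref{grad} to (\ref{defU}), with $k=\ell$ and $\tau=t/2$. Its quantitative hypotheses hold at admissible times by Proposition \ref{vol}, and its qualitative hypothesis holds by Proposition \ref{qual}. Hence $R\leq C/t$ at admissible times. Setting (A) gives (\ref{bound1}), and setting (B) gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use the restarted flow of Section 5; the shift in time changes $tR$ by $O(1/t)$. Let $t$ be large, and choose a multiple $k$ of $k_0$ comparable to $t^\gamma$, with $\gamma$ from Proposition \ref{vsup}. Then Lemma \ref{levelk} applies at every time in $[t/2,t]$. Put $h=k^{-1/3}\leq1/2$.

Cover $[t-ht,t]$ by at most $Chk$ intervals of the form $[r-r/(8k),r]$. By Lemma \ref{levelk} and the composition law for $P$, for $s\in[t-ht,t]$,
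\begin{equation}\label{osc}
0\leq R(t)-P_{t,s}R(s)=\int_s^tP_{t,r}|Ric|^2dr\leq\frac{Ch}t .
\end{equation}

The heat kernel $K=K(x,t;\cdot,s)$ of a compact Ricci flow satisfies
$$\int\big(|\nabla\log K|^2+R\big)K\,dV_s\leq\frac{C(n)}{t-s}$$
by \cite[Proposition 5.13]{Ba}. Together with (\ref{restart}), this gives $\int|\nabla K|\,dV_s\leq C(t-s)^{-1/2}$. Integrating by parts and using Lemma \ref{levelk},
$$|P_{t,s}\Delta u_k|\leq C(t-s)^{-1/2}(kt)^{-1/2}.$$
Also
$$\Big|\int_{t-ht}^tP_{t,s}\Box u_k\,ds\Big|=\big|u_k(t)-P_{t,t-ht}\,u_k(t-ht)\big|\leq\frac Ck .$$
By (\ref{uk}), $R+\dot V_s/V_s=-\Delta u_k-\Box u_k$. Hence
$$\Big|\frac1h\int_{t-ht}^t\Big(P_{t,s}R(s)+\frac{\dot V_s}{V_s}\Big)ds\Big|\leq\frac C{\sqrt{hk}}+\frac C{hk}\leq Ck^{-1/3}.$$
Combining this with (\ref{osc}) and Lemma \ref{lead}, we get
$$|tR(t)+\kappa|\leq Ck^{-1/3}+Ct^{-1}\leq Ct^{-\gamma/3}.\qedhere$$
\end{proof}

Corollary \ref{cor} follows because the normalized flow has scalar curvature $e^tR(e^t-1)$.

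\begin{proof}[Proof of Theorem \ref{main3}]
Write $\omega_0=\theta+\ddbar\phi_0$ with $\sup\phi_0=0$, and put $\phi=\phi_0+\varphi$ and $\alpha=\alpha([\theta])$. Constants may depend on $\theta$ and $t_0$, but not on $\phi_0$. The proof of (\ref{uup}) applies to this choice of $\theta$. Fix $T>t_0$ so large that $u$ and $tR$ are uniformly bounded for $t\geq T$. This is possible by Proposition \ref{vol} and Theorem \ref{main1}.

Suppose first that $t_0>1/\alpha$, and choose $1/\alpha<t_1<t_2<t_0$. On $[t_1,T+1]$, (\ref{uup}) gives $e^u\leq Ce^{-\phi_0/t_1}$, which is uniformly bounded in $L^p$ for some $p>1$. By Ko\l odziej's estimate \cite{Ko}, the oscillation of $\phi$ on $X$ is uniformly bounded at these times. The inequality
$$1=\int e^u\Omega\leq e^n\int e^{(\phi-\phi_0)/t}\,\Omega$$
bounds $\sup\phi$ from below, so $|\phi|\leq C$. Since $\partial_t\phi=u$ and $u-n\log t$ is nonincreasing, it follows that $|u|\leq C$ on $[t_2,T]$. Lemma \ref{schwarz} and Proposition \ref{grad} now bound $R$ on $[t_0,T]$.

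Conversely, suppose that $t|R|\leq C$ for all $t\geq t_0$ and all $\phi_0$. Integrating $\partial_tu$ backwards from $T$ gives $|u(t_0)|\leq C$. So the oscillation of $\phi(t_0)$ is bounded, by \cite{Ko}. Evaluating (\ref{uup}) at a maximum point of $\phi_0$ then gives $\phi(t_0)\geq-C$ on $X$.

We now use a monotone quantity of Ding type (compare \cite{Be}). For $t<t_0$, put $\tau=t_0-t$ and
$$\mathcal{F}(t)=\tau\log\int_Xe^{-\phi/\tau}\Omega,\qquad \lambda_t=\frac{e^{-\phi/\tau}\Omega}{\int_Xe^{-\phi/\tau}\Omega}.$$
Differentiation and Jensen's inequality give $\mathcal{F}'=\int_X\log(\lambda_t/m_t)\,\lambda_t\geq0$. As $t\to t_0$, $\mathcal{F}(t)\to-\min\phi(t_0)\leq C$. Therefore
$$\int_Xe^{-\phi_0/t_0}\,\Omega\leq C$$
for all normalized K\"ahler potentials $\phi_0$. By regularization, the same bound holds on the $L^1$-compact set of $\theta$-plurisubharmonic functions with supremum zero. By the openness theorem \cite{Bn}, for each such function $\phi_0$ there is $c>1/t_0$ with $e^{-c\phi_0}\in L^1$. By the semicontinuity theorem \cite{DK}, for any smaller exponent the integrals are uniformly bounded on an $L^1$-neighbourhood of $\phi_0$ in this set. Compactness gives $\alpha>1/t_0$.
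\end{proof}

\begin{thebibliography}{GPSS}

\bibitem[Ba]{Ba} R. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem[Be]{Be} R. Berman, \emph{Relative K\"ahler-Ricci flows and their quantization}, Anal. PDE 6 (2013).

\bibitem[Bn]{Bn} B. Berndtsson, \emph{The openness conjecture for plurisubharmonic functions}, arXiv:1305.5781.

\bibitem[BG]{BG} S. Boucksom and V. Guedj, \emph{Regularizing properties of the K\"ahler-Ricci flow}, in: An introduction to the K\"ahler-Ricci flow, Lecture Notes in Math. 2086, Springer, 2013.

\bibitem[CCH]{CCH} Y. Chen, S.-K. Chiu, M. Hallgren, G. Sz\'ekelyhidi, T. D. T\^o and V. Tosatti, \emph{On K\"ahler-Einstein currents}, preprint, 2025.

\bibitem[DK]{DK} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).

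\bibitem[DL]{DL} E. Di Nezza and C. H. Lu, \emph{Uniqueness and short time regularity of the weak K\"ahler-Ricci flow}, Adv. Math. 305 (2017).

\bibitem[GT]{GT} V. Guedj and T. D. T\^o, \emph{K\"ahler families of Green's functions}, J. \'Ec. polytech. Math. 12 (2025).

\bibitem[GZ]{GZ} V. Guedj and A. Zeriahi, \emph{Regularizing properties of the twisted K\"ahler-Ricci flow}, J. Reine Angew. Math. 729 (2017).

\bibitem[GPSS]{GPSS} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Sobolev inequalities on K\"ahler spaces}, arXiv:2311.00221.

\bibitem[GSS]{GSS} B. Guo, J. Song and J. Sturm, \emph{Ricci entropy, RCD structures and K\"ahler spaces}, arXiv:2609.28986.

\bibitem[J]{J} W. Jian, \emph{Convergence of scalar curvature of K\"ahler-Ricci flow on manifolds of positive Kodaira dimension}, arXiv:1805.07884.

\bibitem[Ko]{Ko} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998).

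\bibitem[LTZ]{LTZ} M.-C. Lee, V. Tosatti and J. Zhang, \emph{Gromov-Hausdorff limits of immortal K\"ahler-Ricci flows}, arXiv:2602.19913.

\bibitem[OAI]{OAI} OpenAI, \emph{Log abundance in characteristic zero}, preprint, 2026, github.com/openai/math.

\bibitem[ST1]{ST1} J. Song and G. Tian, \emph{Canonical measures and K\"ahler-Ricci flow}, J. Amer. Math. Soc. 25 (2012).

\bibitem[ST2]{ST2} J. Song and G. Tian, \emph{Bounding scalar curvature for global solutions of the K\"ahler-Ricci flow}, Amer. J. Math. 138 (2016); arXiv:1111.5681.

\bibitem[ST3]{ST3} J. Song and G. Tian, \emph{The K\"ahler-Ricci flow through singularities}, Invent. Math. 207 (2017).

\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, \emph{Gromov-Hausdorff limits of collapsing Calabi-Yau fibrations}, preprint, 2025.

\bibitem[Ti]{Ti} G. Tian, \emph{On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987).

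\bibitem[TY]{TY} P. Topping and H. Yin, \emph{Sharp decay estimates for the logarithmic fast diffusion equation and the Ricci flow on surfaces}, Ann. PDE 3 (2017).

\bibitem[ZZ]{ZZ} Lei Zhang and Zhenlei Zhang, \emph{Convergence of scalar curvature of long time K\"ahler-Ricci flow on K\"ahler manifold}, arXiv:2606.17402.

\bibitem[Z]{Z} Zhou Zhang, \emph{Scalar curvature bound for K\"ahler-Ricci flows over minimal manifolds of general type}, Int. Math. Res. Not. (2009).

\end{thebibliography}

\end{document}
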